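\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z/p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{IntroTheo}{Theorem}
\newtheorem*{IntroCorollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\begin{document}

\title{A short proof of the effective form of Ozaki's theorem on $p$-class tower groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ozaki, in the effective form due to Hajir, Maire and Ramakrishna, that every finite $p$-group $\Gamma$ is a $p$-class tower group. The inductive step consists of two applications of one twisting theorem and has no case distinctions. Over any number field $k_0$ of class number prime to $p$ we realize $\Gamma$ in degree $p^2\cdot\#\Gamma$, with at most $2+2\log_p(\#\Gamma)$ ramified primes, all finite and tame. This recovers the bounds of Hajir, Maire and Ramakrishna when $\mu_p\not\subset k_0$ and improves them when $\mu_p\subset k_0$.
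\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $L_p(k)$ be the maximal unramified pro-$p$ extension of a number field $k$. Ozaki \cite{Ozaki} showed that every finite $p$-group $\Gamma$ is isomorphic to $\Gal(L_p(F)/F)$ for some number field $F$. Hajir, Maire and Ramakrishna \cite{HMR} simplified his argument, constructed $F$ over any $k_0$ of class number prime to $p$, and bounded the degree and the ramification of $F/k_0$. Both proofs go by induction on $\#\Gamma$. Given an extension of finite $p$-groups
\begin{equation}\label{eq:ext}
1\to \Zp\to G'\to G\to 1
\end{equation}
and a field $k$ realizing $G$, one finds an extension $k'/k$ realizing $G'$.

We keep this induction and give a simpler way of carrying it out. It differs from that of \cite{HMR} in three respects.
\begin{itemize}
\item It does not matter whether \eqref{eq:ext} splits, or whether $\mu_p\subset k$.
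\item One statement, Theorem~\ref{thm:twist}, produces every ramified prime and controls every class number, including those of the base case.
\item Each step takes a single base change of degree $p$. This gives better bounds when $\mu_p\subset k_0$, and so whenever $p=2$.
\end{itemize}

Our result is the following.

\begin{IntroTheo}
Let $\Gamma$ be a group of order $p^n$ and let $k_0$ be a number field of class number prime to $p$. There are infinitely many extensions $F/k_0$ with $\Gal(L_p(F)/F)\simeq\Gamma$ such that
\begin{itemize}
\item $[F:k_0]=p^{n+2}$,
\item at most $2+2n$ places of $k_0$ ramify in $F$, and all of them are finite and tame.
\end{itemize}
If $n=0$, the same holds with degree $p$ and one ramified prime.
\end{IntroTheo}

For $n\geq1$ we have $p^{n+2}\leq p^{2n+1}$ and $2+2n\leq 1+3n$. So the main theorem of \cite{HMR} follows in full:

\begin{IntroCorollary}[Hajir--Maire--Ramakrishna]
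With $\Gamma$ and $k_0$ as above, infinitely many $F/k_0$ satisfy $\Gal(L_p(F)/F)\simeq\Gamma$, are ramified only at finite tame primes, and have
\begin{itemize}
\item degree at most $p^2\cdot\#\Gamma$ and at most $2+2n$ ramified primes, if $\mu_p\not\subset k_0$;
\item degree at most $p\cdot(\#\Gamma)^2$ and at most $1+3n$ ramified primes, if $\mu_p\subset k_0$.
\end{itemize}
\end{IntroCorollary}

Here is the plan of the proof. It is classical that a $\Zp$-valued character of the absolute Galois group of $k$ can be given any prescribed ramification, provided one extra prime $v$ is allowed to ramify. Now let $L/k$ be a Galois $p$-extension such that $L$ has class number prime to $p$ and enough units. Theorem~\ref{thm:twist} says that $v$ can be chosen so that, in addition, $L$ has \emph{at most one} $\Zp$-extension unramified outside $v$. If that extension exists, its class number is again prime to $p$.

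For the inductive step we first apply this to $L=L_p(k)$. It lets us twist an arbitrary solution of the embedding problem \eqref{eq:ext} into a $G'$-extension $L_1/k$ ramified at one prime $v_1$. We then apply it to $L_1$, and obtain a $\Zp$-extension $k'/k$ ramified at $v_1$ and one more prime. The extension $L_1k'/k'$ is unramified and $L_1k'$ has class number prime to $p$, so $k'$ realizes $G'$.

\smallskip
We now compare this with earlier work. The use of two primes whose ramification is absorbed by a base change comes from \cite{Ozaki} and \cite{HMR}, as does the use of Minkowski units to choose those primes. Twisting a solution by a character is the method of Scholz and Reichardt \cite[\S2.1]{Serre}. The savings are as follows.
\begin{itemize}
\item In \cite{HMR} the auxiliary primes split completely in $L_p(k)$. When $\mu_p\subset k$ this can be incompatible with solving \eqref{eq:ext}, and a stability theorem and a second base change are used to remove the conflict. We allow $v$ to have any decomposition group, so there is no conflict.
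\item In \cite{HMR} both primes are chosen relative to $L_p(k)$, and the class number of the compositum of the two solutions needs a separate argument. We choose the second prime relative to $L_1$, so the argument for the first prime applies again.
\item In \cite{HMR} the Frobenius elements are specified using a decomposition of an $\F_p[G]$-module, and are then compared with the obstruction class through the governing fields of $k$ and $L_p(k)$. We only prescribe the power residue symbols of some explicit elements. The decomposition, the comparison and the formula for the rank of tame Galois groups are not needed.
\end{itemize}

The closest relatives of Theorem~\ref{thm:twist} are the stability theorem \cite[Theorem~1]{HMR} and its refinement with local conditions by Maire and Sankara \cite[\S2]{MS}. Both concern an unramified $L/k$ and primes that split completely in $L$. For odd $p$ and $k_0=\Q$, Kim \cite{Kim} has recently obtained much smaller degrees for groups of small Frattini length, which we do not recover. His proof uses the Ritter--Weiss sequence, the Shafarevich--Weil theorem and the unit formula of \cite{HMR}. Like him, we count units by means of a bound quadratic in $\log_p(\#G)$.

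No result of these papers is used below. Our inputs are class field theory, Kummer theory, Chebotarev's theorem and Green's bound for the Schur multiplier.

\medskip
\noindent{\bf Notations}

\begin{itemize}
\item For a field $k$, $\bar k$ is an algebraic closure and $G_k=\Gal(\bar k/k)$. For a number field $k$, $h_k$ is the class number, $E_k$ the unit group, $r(k)$ the number of archimedean places, $J_k$ the id\`ele group and $C_k=J_k/k^\times$. We set
\[V_k=\{x\in k^\times : (x)\text{ is the $p$th power of a fractional ideal}\}.\]
The group $V_k/k^{\times p}$ is finite.
\item $U_w$ is the unit group of $k_w$ if $w$ is finite, and $k_w^\times$ if $w$ is archimedean. We set $U_k=\prod_wU_w\subset J_k$.
\item A real place that becomes complex counts as ramified. A \emph{tame prime} is a finite place not dividing $p$. If $v$ is a prime of $k\subset L$, an extension of $L$ is \emph{unramified outside $v$} if only primes above $v$ ramify in it.
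\item A \emph{character} is a continuous homomorphism to $\Zp$. Class field theory identifies the characters of $G_k$ with those of $C_k$, and the characters of $G_{k_w}$ with those of $k_w^\times$. A character is unramified at $w$ exactly when it vanishes on $U_w$.
\item $\zeta$ is a primitive $p$th root of unity. If an automorphism $\sigma$ fixes $\zeta$ and $x\neq 0$, we define $\langle\sigma,x\rangle\in\Zp$ by $\sigma(\sqrt[p]{x})=\zeta^{\langle\sigma,x\rangle}\sqrt[p]{x}$. This symbol is a homomorphism in each variable. As $[k(\zeta):k]$ is prime to $p$, we have $k^\times\cap k(\zeta)^{\times p}=k^{\times p}$.
\end{itemize}

\section{Tools for the proof}

The four lemmas of this section are standard in substance. We prove them in the forms that we need.

\subsection{Minkowski units}

\begin{Definition}
For a finite Galois $p$-extension $L/k$, let $\lambda(L/k)$ be the dimension of the image of $N_{L/k}E_L$ in the $\F_p$-vector space $L^\times/L^{\times p}$.
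\end{Definition}

For $L=L_p(k)$ this is the number of Minkowski units of \cite{HMR}. The following count goes back to \cite{Roquette} and \cite{HMRmink} in the unramified case.

\begin{lemma}\label{lem:units}
Let $L/k$ be Galois of degree $p^m$ with $p\nmid h_L$. Suppose that $L/k$ is unramified, or is ramified only at one tame prime. If $r(k)\geq2^{m+1}$, then $\lambda(L/k)\geq m$.
\end{lemma}

\begin{proof}
Let $G=\Gal(L/k)$. The subgroup $U_L/E_L$ of $C_L$ has index $h_L$, which is prime to $p$, so it has the same Tate cohomology as $C_L$. Hence there is an exact sequence
\[\hat H^{-1}(G,C_L)\longrightarrow E_k/N_{L/k}E_L\longrightarrow U_k/N_{L/k}U_L .\]
By Tate's theorem \cite[\S11.3]{Tate}, the group on the left is isomorphic to $\hat H^{-3}(G,\Z)=H_2(G,\Z)$. By Green's theorem \cite{Green}, $H_2(G,\Z)$ has order at most $p^{m(m-1)/2}$ for any group $G$ of order $p^m$. The group on the right is cyclic: unramified places contribute nothing to it, and a tame prime contributes a quotient of the multiplicative group of its residue field. So $E_k/N_{L/k}E_L$ can be generated by $\binom m2+1$ elements.

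By Dirichlet's theorem, the image of $E_k$ in $k^\times/k^{\times p}$ has dimension at least $r(k)-1$. The kernel of $k^\times/k^{\times p}\to L^\times/L^{\times p}$ is $H^1(G,\mu_p(L))=\Hom(G,\mu_p(L))$, of dimension at most $m$. Therefore
\[\lambda(L/k)\geq r(k)-1-m-\tbinom m2-1=m+r(k)-\Big(1+\tbinom{m+1}1+\tbinom{m+1}2\Big),\]
and the sum in parentheses is at most $2^{m+1}$.
\end{proof}

\subsection{$\Zp$-extensions with given ramification}

The first lemma is Iwasawa's argument \cite{Iwasawa}. The second is a form of the Gras--Munnier criterion \cite{GM}.

\begin{lemma}\label{lem:class}
Suppose that $p\nmid h_L$ and that $L'$ is the only $\Zp$-extension of $L$ unramified outside a set of places $T$. Then $p\nmid h_{L'}$.
\end{lemma}

\begin{proof}
The Hilbert $p$-class field $M$ of $L'$ is a Galois $p$-extension of $L$ unramified outside $T$. So $\Gal(M/L')$ is the only maximal subgroup of $\Gal(M/L)$. Since $p\nmid h_L$, some place ramifies in $L'/L$. An inertia group at that place is not contained in $\Gal(M/L')$, so it is all of $\Gal(M/L)$. As $M/L'$ is unramified, $M=L'$.
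\end{proof}

\begin{lemma}\label{lem:global}
If a character $\xi$ of $J_k$ vanishes on $V_k$, then some character of $C_k$ agrees with $\xi$ on $U_k$.
\end{lemma}

\begin{proof}
Suppose that $u=xy^p$ with $u\in U_k$, $x\in k^\times$ and $y\in J_k$. Then $x\in V_k$, so $\xi(u)=0$. Thus $\xi|_{U_k}$ defines a linear form on the image of $U_k$ in the $\F_p$-vector space $C_k/C_k^p$. Extend it to the whole space. The extension is continuous because $U_k$ is open in $J_k$.
\end{proof}

\subsection{Lifting with arbitrary ramification}

The kernel $\Zp$ in \eqref{eq:ext} is central, since $G'$ is a $p$-group. So a homomorphism $\rho$ to $G'$ can be multiplied by a character $\chi$. The \emph{twists} $\chi\cdot\rho$ are exactly the homomorphisms with the same projection to $G$ as $\rho$.

\begin{lemma}\label{lem:lift}
Every everywhere unramified homomorphism $\bar\rho:G_k\to G$ lifts to a homomorphism $\rho:G_k\to G'$. For each place $w$ there is a character $\chi_w$ of $G_{k_w}$ such that $\chi_w\cdot\rho|_{G_{k_w}}$ is unramified.
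\end{lemma}

\begin{proof}
The quotient of $G_{k_w}$ by inertia is $\hat\Z$ or trivial, so $\bar\rho|_{G_{k_w}}$ has an unramified lift $\rho_w$. The obstruction to lifting $\bar\rho$, which lies in $H^2(G_k,\Zp)$, is therefore trivial at every place. Since $[k(\zeta):k]$ is prime to $p$, restriction embeds this group in $H^2(G_{k(\zeta)},\Zp)\simeq\operatorname{Br}(k(\zeta))[p]$. There an everywhere locally trivial class is zero, by the Albert--Brauer--Hasse--Noether theorem. So $\rho$ exists, and $\rho_w$ is a twist of $\rho|_{G_{k_w}}$.
\end{proof}

\section{Solving the embedding problem}

\subsection{The Twisting Theorem}

\begin{Theorem}\label{thm:twist}
Let $L/k$ be Galois of degree $p^m$, with $p\nmid h_L$ and $\lambda(L/k)\geq m$. Let $S$ be a finite set of places of $k$, and for each $w\in S$ let $\chi_w$ be a character of $k_w^\times$. Then there are infinitely many tame primes $v\notin S$ of $k$, unramified in $L$, with the following two properties.
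\begin{itemize}
\item[(a)] Some character $\chi$ of $G_k$ is ramified at $v$, is unramified outside $S\cup\{v\}$, and agrees with $\chi_w$ on $U_w$ for every $w\in S$.
\item[(b)] The field $L$ has at most one $\Zp$-extension unramified outside $v$.
\end{itemize}
\end{Theorem}

Property (a) will follow from prescribing the Frobenius at $v$ on the $p$th roots of $V_k$, and (b) from prescribing it on the $p$th roots of certain units $\eta_{ij}$ of $L$. The two prescriptions are independent because $\Gal(L/k)$ fixes $V_k$ and moves the $\eta_{ij}$. The identity \eqref{eq:derivative} that shows this is the one familiar from Kolyvagin's derivative operators.

\begin{proof}
Let $G=\Gal(L/k)$ and $N=N_{L/k}$. For $\eps\in E_L$ and a function $a:G\to\Zp$, put
\[\eps^a=\prod_{g\in G}g(\eps)^{a(g)},\]
with exponents taken in $\{0,\dots,p-1\}$. If $a$ is a homomorphism and $s\in G$, then $a(s^{-1}g)=a(g)-a(s)$, and so
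\begin{equation}\label{eq:derivative}
s(\eps^a)/\eps^a\equiv N(\eps)^{-a(s)}\pmod{L^{\times p}} .
\end{equation}

\smallskip\noindent
\underline{Choice of $v$.}
By Kummer theory there is $\sigma_0\in G_{k(\zeta)}$ with $\langle\sigma_0,x\rangle=-\sum_{w\in S}\chi_w(x)$ for all $x\in V_k$. Let $H\subset G$ be the subgroup generated by $\sigma_0|_L$. Let $a_1,\dots,a_t$ be a basis of the space of homomorphisms $G\to\Zp$ that vanish on $H$. As $t\leq m\leq\lambda(L/k)$, there are $\eps_1,\dots,\eps_t\in E_L$ whose norms are linearly independent in $L^\times/L^{\times p}$. Set
\[\eta_{ij}=\eps_i^{a_j}\in L^H\qquad(1\leq i,j\leq t).\]

The $\eta_{ij}$ are linearly independent in $L^\times/k^\times L^{\times p}$. Indeed, suppose that $\prod\eta_{ij}^{c_{ij}}\in k^\times L^{\times p}$. This product is then fixed by $G$ modulo $L^{\times p}$. By \eqref{eq:derivative} and the independence of the $N(\eps_i)$, we get $\sum_jc_{ij}a_j(s)=0$ for all $i$ and all $s\in G$. So every $c_{ij}$ is zero modulo $p$.

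Since $L^\times\cap L(\zeta)^{\times p}=L^{\times p}$, Kummer theory now gives $\tau\in G_{L(\zeta)}$ with $\langle\tau,V_k\rangle=0$ and with any prescribed values $\langle\tau,\eta_{ij}\rangle$. We choose these values so that $\sigma=\tau\sigma_0$ satisfies
\begin{equation}\label{eq:sigma}
\langle\sigma,x\rangle=-\sum_{w\in S}\chi_w(x)\quad(x\in V_k),
\qquad
\langle\sigma,\eta_{ij}\rangle=\begin{cases}1&i=j,\\0&i\neq j.\end{cases}
\end{equation}
Note that $\sigma|_L=\sigma_0|_L$ generates $H$.

Let $\Omega/k$ be a finite Galois extension containing $L(\zeta)$ and the $p$th roots of $V_k$ and of the $\eta_{ij}$. By Chebotarev's theorem there are infinitely many tame primes $v\notin S$, unramified in $\Omega$, such that for some embedding $\bar k\subset\bar k_v$ a Frobenius element $\Phi\in G_{k_v}$ agrees with $\sigma$ on $\Omega$. Fix such a prime and embedding. The decomposition group in $G$ is $H$, and $k_v$ contains $\zeta$ and $L^H$. Define a character of $k_v^\times$ by
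\[\theta(x)=\langle\Phi,x\rangle .\]
It is nonzero on $U_v$, because the unramified $\Zp$-extension of $k_v$ is generated by the $p$th root of a unit.

\smallskip\noindent
\underline{Proof of (a).}
By \eqref{eq:sigma}, the character $y\mapsto\theta(y_v)+\sum_{w\in S}\chi_w(y_w)$ of $J_k$ vanishes on $V_k$. Apply Lemma~\ref{lem:global}.

\smallskip\noindent
\underline{Proof of (b).}
Let $\psi$ be a character of $C_L$ unramified outside $v$, and let $u$ be a prime of $L$ above $v$. The group $U_u/U_u^p$ is cyclic, and the norm $U_u\to U_v$ is onto since $L_u/k_v$ is unramified. Hence
\[\psi|_{U_u}=a(u)\cdot\theta\circ N_{L_u/k_v}\]
for a unique $a(u)\in\Zp$. The linear map $\psi\mapsto a$ is injective, because $p\nmid h_L$.

The primes $u$ correspond to the cosets $Hg$, through the embeddings $g:L\to L\subset\bar k_v$. We may thus view $a$ as a function on $G$ that is constant on each coset $Hg$. The local norm of $\eps\in E_L$ at the prime $Hg$ is $\prod_{h\in H}hg(\eps)$. As $\psi$ vanishes on principal id\`eles,
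\[0=\sum_{Hg}a(g)\,\theta\Big(\prod_{h\in H}hg(\eps)\Big)=\theta(\eps^a).\]
The middle expression also shows that $\theta(\eps^a)$ is linear in $a$. It is therefore enough to prove that the vector space
\[R=\{a:H\backslash G\to\Zp\ :\ \theta(\eps^a)=0\text{ for all }\eps\in E_L\}\]
has dimension at most one.

The group $G$ acts on $R$ by right translation, because replacing $a$ by $g\mapsto a(gs)$ replaces $\eps^a$ by $(s^{-1}\eps)^a$. Suppose that $\dim R\geq2$. A $p$-group acting on a nonzero $\F_p$-vector space fixes a nonzero vector. Applied to $R$, this shows that $R$ contains the constants. Applied to $R$ modulo the constants, it gives a nonconstant $a\in R$ such that $a(gs)-a(g)$ depends only on $s$. After subtracting $a(1)$, the function $a$ is a nonzero homomorphism vanishing on $H$, say $a=\sum_jc_ja_j$. But then \eqref{eq:sigma} gives
\[0=\theta(\eps_i^a)=\sum_jc_j\,\theta(\eta_{ij})=c_i\]
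for every $i$, a contradiction.
\end{proof}

\subsection{The inductive step}

We say that $k$ \emph{realizes} a finite $p$-group $G$ if there is an unramified Galois extension $L/k$ with group $G$ and $p\nmid h_L$. In that case $L=L_p(k)$, since otherwise $L$ would have an unramified $\Zp$-extension.

\begin{Theorem}\label{thm:step}
Consider an extension \eqref{eq:ext} with $\#G=p^m$. Suppose that $k$ realizes $G$ and that $r(k)\geq2^{m+2}$. Then $G'$ is realized by a $\Zp$-extension $k'$ of $k$ that is ramified at two tame primes and nowhere else.
\end{Theorem}

\begin{proof}
Let $L=L_p(k)$ and let $\bar\rho:G_k\to\Gal(L/k)=G$ be the projection. Take $\rho$ and the $\chi_w$ from Lemma~\ref{lem:lift}, and let $S$ be the set of places at which $\rho$ ramifies.

\smallskip\noindent
\underline{The first prime.}
By Lemma~\ref{lem:units}, Theorem~\ref{thm:twist} applies to $L/k$ and $(\chi_w)_{w\in S}$. Let $v_1$ and $\chi$ be the resulting prime and character. The lift $\chi\cdot\rho$ of $\bar\rho$ is unramified outside $v_1$. At $v_1$ the character $\chi$ is ramified and $\rho$ is not, so $\chi\cdot\rho$ maps inertia onto the kernel $\Zp$ of \eqref{eq:ext}. In particular $\chi\cdot\rho$ is surjective. It cuts out a $G'$-extension $L_1/k$ containing $L$ and ramified only at $v_1$, with inertia group of order $p$. By property (b) and Lemma~\ref{lem:class}, $p\nmid h_{L_1}$.

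\smallskip\noindent
\underline{The second prime.}
Since $[L_1:k]=p^{m+1}$ and $r(k)\geq2^{m+2}$, Lemma~\ref{lem:units} shows that Theorem~\ref{thm:twist} also applies to $L_1/k$. We use it with the set $\{v_1\}$ and the ramified character $\chi|_{k_{v_1}^\times}$. It gives a prime $v_2\neq v_1$ and a $\Zp$-extension $k'/k$ ramified exactly at $v_1$ and $v_2$. Put $L'=L_1k'$. As $v_2$ is unramified in $L_1$,
\[\Gal(L'/k)=G'\times\Zp,\qquad\Gal(L'/k')=G'\times0,\qquad\Gal(L'/L_1)=1\times\Zp .\]
The inertia group at $v_2$ is $1\times\Zp$. An inertia group at $v_1$ is cyclic, since $v_1$ is tame, and both of its projections have order $p$. So it has order $p$ and meets both factors trivially. It follows that $L'/k'$ is unramified, and that $L'/L_1$ is unramified outside $v_2$. By property (b) and Lemma~\ref{lem:class} again, $p\nmid h_{L'}$. Thus $k'$ realizes $G'$.
\end{proof}

It remains to start the induction and to count.

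\begin{proof}[Proof of the Theorem of the Introduction]
Apply Theorem~\ref{thm:twist} with $L=k=k_0$ and $S=\emptyset$. Here $m=0$, so the condition on units is empty. Together with Lemma~\ref{lem:class}, this gives infinitely many tame primes $v$ for which there is a $\Zp$-extension $k_1/k_0$, ramified exactly at $v$, with $p\nmid h_{k_1}$. This proves the last assertion of the Theorem. Repeating the construction over $k_1$ gives a field $k_2$ that realizes the trivial group.

Choose quotients $\Gamma=\Gamma_n\to\Gamma_{n-1}\to\dots\to\Gamma_0=1$ in which each map has kernel of order $p$. Suppose that $0\leq m<n$, that $k_{m+2}$ realizes $\Gamma_m$, and that $k_{m+2}/k_0$ has degree $p^{m+2}$ and is unramified at the archimedean places. Then
\[r(k_{m+2})=p^{m+2}\,r(k_0)\geq2^{m+2}.\]
So Theorem~\ref{thm:step} gives a $\Zp$-extension $k_{m+3}/k_{m+2}$, ramified only at two tame primes, that realizes $\Gamma_{m+1}$.

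The field $F=k_{n+2}$ realizes $\Gamma$ and has degree $p^{n+2}$ over $k_0$. One tame prime ramifies in each of the first two layers, and two ramify in each of the other $n$. Hence at most $2+2n$ places of $k_0$ ramify in $F$, all finite and tame. Finally, the first prime $v$ ramifies in $F$ and can be chosen in infinitely many ways, so we obtain infinitely many fields $F$.
\end{proof}

\end{document}
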